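# Minimum Signals of Natural SUSY Dark Matter in Direct and Indirect Detection Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dark matter signals of the natural bulk region of the MSSM have so far been predicted for selected spectra, and they can be suppressed by a heavy higgsino or by slepton mixing. We show that the direct and indirect signals cannot both be suppressed. For general slepton mass matrices whose light states are at least 20% right-handed, the relic density implies a linear inequality between the anapole moment of the bino and its present annihilation rate into leptons. If that rate is negligible, scattering on xenon is at least as strong as for a spin-independent cross-section of about $3\times10^{-49}\ {\rm cm}^2$. If the anapole moment vanishes, the annihilation rate is at least about $7\times10^{-27}\ {\rm cm^3/s}$, without any boost factor. We also obtain a lower bound on the anapole moment in the right-handed slepton coannihilation region.

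## 1 Introduction

A bino that annihilates by exchanging light sleptons is the simplest thermal dark matter candidate of the minimal supersymmetric standard model (MSSM). In this bulk region the observed relic density needs almost no fine-tuning, and nonuniversal gaugino masses make the region accessible in grand unified models [1]. Mohanty, Rao and Roy [2] computed its signals for benchmark spectra of the 1+75 and 1+200 SU(5) models. They found a Higgs-mediated scattering rate within reach of a tonne-scale xenon detector, and a hard positron spectrum from $\chi\chi\to\ell^+\ell^-\gamma$.

Neither signal is guaranteed to be observable. Higgs exchange decreases with the higgsino mass $\mu$, which the relic density does not fix. The same is true of the direct detection limits in recent studies of bino-slepton dark matter [3,4]. The positron signal needed a boost factor of about 7000, and AMS-02 has since followed the excess well beyond the predicted edge at 100 GeV [5].

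The sleptons also give the bino an anapole moment, which survives at large $\mu$. It was computed by Kopp, Michaels and Smirnov [6], applied to thermal relics in simplified models in [7,8,9], and scanned over the MSSM without the relic constraint in [10]. Left- and right-handed sleptons contribute with opposite signs. Sandick, Sinha and Teng [11] identified the resulting blind spots for one flavour and observed that gamma-ray searches are complementary there, again without imposing the relic density. To our knowledge no lower bound is known for a general slepton sector.

Here we derive such a bound. Let $\mathcal A$ be the anapole moment and $a$ the present cross-section $\sigma v$ into charged lepton pairs. Under the conditions of section 2, which allow flavour violation, CP phases and the mixing of the blind spot,

$$
\frac{|\mathcal A|}{4.1\times10^{-7}\ {\rm GeV}^{-2}}+\frac{a}{6.8\times10^{-27}\ {\rm cm^3/s}}\ \ge\ 1 . \tag{1}
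$$

In section 3 we turn the relic density into a constraint on the slepton mass matrix. Sections 4 and 5 give the bounds for direct and indirect detection. Section 6 extends the direct detection bound to coannihilation, and section 7 contains our conclusions.

## 2 The Bino-Slepton Model with General Soft Terms

We take a pure bino $\chi$ of mass $m$, with heavy higgsinos, winos, squarks and extra Higgs bosons. Its Yukawa couplings to right- and left-handed lepton-slepton pairs have magnitudes $y_R=\sqrt2g'$ and $y_L=g'/\sqrt2$, with $g'^2=0.1276$.

Let $r$ be the Hermitian $6\times6$ charged slepton mass-squared matrix in units of $m^2$, written in the lepton mass basis. Let $r_\nu$ be the corresponding sneutrino matrix. We define the bulk region by three conditions.

1. The bino has $m\ge40$ GeV, and pair annihilation by slepton exchange brings its thermal abundance down to $\Omega h^2\le0.12$.
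2. Every slepton is heavier than both $M_0=80$ GeV and $1.1\,m$. These represent the LEP limits and the usual boundary of the coannihilation region [3].
3. The sneutrinos are heavier than $M_H=400$ GeV. Every normalised superposition of charged slepton eigenstates lighter than $M_H$ has right-handed weight at least $\rho>0$.

The matrices are otherwise arbitrary. The spectra in Table 1 of [2] have $\rho>0.99$, while the blind spot of [11] has $\rho\simeq1/5$. When we discuss event rates we assume that the bino makes up all the dark matter.

We write $\Pi_{L,R}$ for the projectors on left- and right-handed sleptons, $X_{AB}=\Pi_AX\Pi_B$ and $\|X\|^2={\rm Tr}\,X^\dagger X$. We shall need the functions

$$
G=\frac1{1+r},\qquad \xi=\frac1{r-1},\qquad p=\frac{1+r^2}{(1+r)^4}=\frac{G^2+G^2(1-2G)^2}{2}, \tag{2}
$$

and the traces $P_{L,R}={\rm Tr}\,[\Pi_{L,R}\,p(r)]$ and $P_\nu={\rm Tr}\,p(r_\nu)$. An inequality between scalar functions of $r$ holds also for the matrices. The identities

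$$
(1+r)^4=8r(1+r^2)+(r-1)^4=12(r-1)(1+r^2)+(r^2-4r+1)^2+12
$$

give two such inequalities,

$$
p\le\frac1{8r},\qquad p\le\frac1{12(r-1)} . \tag{3}
$$

We treat annihilation at tree level and to second order in the velocity, and the anapole moment at one loop. All numbers come from evaluating the formulae given in the text.

## 3 The Relic Density Constraint on the Slepton Spectrum

Consider annihilation into a massless lepton and antilepton from fields of chiralities $A$ and $B$. Let $\beta=v/2$ be the bino velocity in the centre-of-mass frame and $c$ the cosine of the scattering angle. In units of $m^2$ we have $s=4/(1-\beta^2)$ and $t,u=1-\frac s2(1\mp\beta c)$. Let $D_t$ and $D_u$ be the relevant entries of $(r-t)^{-1}$ and $(r-u)^{-1}$. The spin sum is

$$
\sum|\mathcal M|^2=y_A^2y_B^2\,\frac{s^2}4\Big[(1-\beta c)^2|D_t|^2+(1+\beta c)^2|D_u|^2+2I\,{\rm Re}\,D_tD_u^*\Big], \tag{4}
$$

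where $I=\beta^2-1$ for $A=B$ and $I=\beta^2(1-c^2)$ for $A\ne B$. Its average over $c$, divided by $32\pi sm^2$, is $\sigma v$.

We insert $D_{t,u}=G+(\pm2\beta c-2\beta^2)G^2+4\beta^2c^2G^3+O(\beta^3)$ and sum over final states. With

$$
U=G_{LR},\qquad V=[G(1-2G)]_{LR},\qquad Y=[G(1-2G)^2]_{LR},
$$

the coefficients in $\sigma v=a+bv^2$ are

$$
a=\frac{g'^4}{8\pi m^2}\|U\|^2, \tag{5}
$$

$$
\frac{96\pi m^2}{g'^4}\Big(b-\frac a4\Big)=4B_R+\frac{B_L}4+\frac{P_\nu}2-4\|U\|^2+\|V\|^2+{\rm Re\,Tr}\,[U^\dagger(4V+2Y)]. \tag{6}
$$

Here $B_A=\|G_{AA}\|^2+\|[G(1-2G)]_{AA}\|^2$. For one flavour, eq. (5) is the known s-wave term from left-right mixing [12].

By eq. (2), $B_A=2P_A-\|U\|^2-\|V\|^2$. The right side of eq. (6) therefore equals

$$
8P_R+\frac{P_L+P_\nu}2-\frac{33}4\|U\|^2-\frac{13}4\|V\|^2+{\rm Re\,Tr}\,[U^\dagger(4V+2Y)].
$$

The cross terms obey

$$
4\,{\rm Re\,Tr}\,U^\dagger V\le\tfrac54\|U\|^2+\tfrac{16}5\|V\|^2,\qquad 2\,{\rm Re\,Tr}\,U^\dagger Y\le7\|U\|^2+\tfrac17\|Y\|^2 .
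$$

Also $\|Y\|^2\le P_L$, because $G^2(1-2G)^4\le p$. Hence, for every mass matrix,

$$
b-\frac a4\le\frac{g'^4}{12\pi m^2}\Big(P_R+\frac{P_L}{12}+\frac{P_\nu}{16}\Big). \tag{7}
$$

In the standard freeze-out approximation [13], condition 1 reads $a+3(b-a/4)/x_f\ge\sigma_{\rm th}$. We take $x_f=23$ and $\sigma_{\rm th}=1.8\times10^{-9}\ {\rm GeV}^{-2}=2.1\times10^{-26}\ {\rm cm^3/s}$. With $\eta=a/\sigma_{\rm th}$ we obtain

$$
P_R+\frac{P_L}{12}+\frac{P_\nu}{16}\ge(1-\eta)\frac{m^2}{m_*^2},\qquad m_*^2=\frac{g'^4}{4\pi x_f\sigma_{\rm th}}=3.13\times10^4\ {\rm GeV}^2 . \tag{8}
$$

For three degenerate right-handed sleptons this agrees with the relic formula of [14] to a few per cent. The freeze-out approximation itself is uncertain at the 10–20% level, and our numerical coefficients share this uncertainty.

## 4 Lower Bound for Direct Dark Matter Detection Experiments

The interaction $\frac12\mathcal A\,\bar\chi\gamma^\mu\gamma_5\chi\,\partial^\nu F_{\mu\nu}$ scatters the bino on the charge $Z$ of a nucleus of mass $m_T$ and form factor $F$, with [10,11]

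$$
\frac{d\sigma}{dE_R}=2\alpha\,m_TZ^2\mathcal A^2F^2\Big(1-\frac{v_{\min}^2}{v^2}\Big). \tag{9}
$$

The amplitude is linear in the bino spin and independent of the nuclear spin. It therefore does not interfere with ordinary spin-independent or spin-dependent scattering, and Higgs exchange can only add events.

The same recoil rate would result from a spin-independent nucleon cross-section

$$
\sigma_{\rm eq}=4\alpha\mathcal A^2\frac{Z^2}{A^2}\,\mu_n^2\,\langle v^2-v_{\min}^2\rangle\simeq1.6\times10^{-50}\ {\rm cm}^2\Big(\frac{\mathcal A}{10^{-7}\ {\rm GeV}^{-2}}\Big)^2 . \tag{10}
$$

Here $A$ is the mass number and $\mu_n$ the bino-nucleon reduced mass. The average is over halo particles with $v>v_{\min}$, weighted by $1/v$. For a Maxwellian halo with $v_0=238$ km/s and a detector speed of 250 km/s, it is $(322\ {\rm km/s})^2$ at $v_{\min}=0$ and $(310\ {\rm km/s})^2$ at $v_{\min}=v_0$. The number in eq. (10) is for xenon with $(300\ {\rm km/s})^2$.

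Up to an overall sign, the one-loop moment of [6,10,11] can be written as

$$
\mathcal A=\frac{eg'^2}{48\pi^2m^2}\Big(F_R-\frac{F_L}4\Big),\qquad F_A=\sum_{\ell=e,\mu,\tau}\langle\ell_A|f_\ell(r)|\ell_A\rangle . \tag{11}
$$

At zero momentum transfer, with $\epsilon=m_\ell^2/m^2$, the loop function has the integral form [15]

$$
f_\ell(r)=\int_0^1\frac{(2-3z)\,dz}{zr+(1-z)\epsilon-z(1-z)} . \tag{12}
$$

Xenon recoils of about 5–50 keV correspond to momentum transfers $Q=35$–$110$ MeV. Since $Q$ is far below the slepton-bino splitting, it enters only through the lepton vacuum polarisation. This amounts to averaging eq. (12) over $\epsilon=[m_\ell^2+x(1-x)Q^2]/m^2$ with weight $6x(1-x)$. For light leptons one finds

$$
f_\ell=2\xi(L_\ell-\ln\xi)-(2\xi+3)\ln(1+\xi),\qquad L_\ell=\int_0^1 6x(1-x)\ln\frac{m^2}{m_\ell^2+x(1-x)Q^2}\,dx . \tag{13}
$$

This reproduces both the small-$Q$ and the large-$Q$ expressions of [6]. Under condition 2, the omitted $\tau$ mass terms are a few per cent at most.

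The basic property of $f_\ell$ is that it has a positive spectral density, although the integrand of eq. (12) changes sign. To see this, put $t=1+\epsilon-z-\epsilon/z$, so that the denominator becomes $z(r-t)$. The two roots $z_\pm$ at given $t$ satisfy $z_++z_-=1+\epsilon-t$ and $z|dt/dz|=z_+-z_-$.

For $0<t<(1-\sqrt\epsilon)^2$ both roots lie in $(0,1)$, and their numerators add up to $1+3t-3\epsilon>0$. For $t<0$ only $z_-<\epsilon$ contributes, with numerator $2-3z_->0$. The average over $x$ preserves positivity. Thus

$$
f_\ell(r)=\int_{-\infty}^1\frac{w_\ell(t)\,dt}{r-t},\qquad w_\ell\ge0 . \tag{14}
$$

It follows that $f_\ell$ decreases with $r$ while $(r-1)f_\ell$ increases. So for any $r_1>1$, with $\xi_1=1/(r_1-1)$,

$$
f_\ell(r_1)\min(1,\xi/\xi_1)\le f_\ell(r)\le f_\ell(r_1)\max(1,\xi/\xi_1). \tag{15}
$$

We first bound $F_R$ from below. Define

$$
\phi_\ell=f_\ell(2)=2L_\ell-5\ln2,\qquad \psi_\ell=-f_\ell'(2)=2L_\ell-\tfrac92-2\ln2 .
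$$

The Cauchy–Schwarz inequality applied to eq. (14) gives

$$
\phi_\ell^2\le\int\frac{w_\ell\,dt}{r-t}\int\frac{(r-t)\,w_\ell\,dt}{(2-t)^2}=f_\ell(r)\,\big[\phi_\ell+(r-2)\psi_\ell\big].
$$

This is the familiar Padé bound for a Stieltjes function,

$$
f_\ell(r)\ge\frac{W_\ell}{r-t_\ell},\qquad W_\ell=\frac{\phi_\ell^2}{\psi_\ell},\qquad t_\ell=2-\frac{\phi_\ell}{\psi_\ell}\in(0,1). \tag{16}
$$

By eq. (3), $r-t_\ell=(1-t_\ell)r+t_\ell(r-1)\le(3-t_\ell)/(24p)$. The loop function is therefore bounded by the annihilation function,

$$
f_\ell(r)\ge\kappa_\ell\,p(r),\qquad\kappa_\ell=\frac{24\phi_\ell^2}{\phi_\ell+\psi_\ell} . \tag{17}
$$

The coefficient grows with $L_\ell$, so $\kappa_e>\kappa_\mu>\kappa_\tau$. Condition 2 and eq. (3) limit the $\tau$ share of $P_R$ to $m^2/(8M_0^2)$. Hence

$$
F_R\ge\kappa_\mu P_R-(\kappa_\mu-\kappa_\tau)\frac{m^2}{8M_0^2} . \tag{18}
$$

A second bound is stronger for heavier binos. For any $\lambda>0$, the inequality $W_\ell/k+\lambda k\ge2\sqrt{\lambda W_\ell}$ with $k=1-t_\ell/r$ gives

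$$
\frac{W_\ell}{r-t_\ell}\ge\frac\lambda r-\frac{(\sqrt\lambda-\sqrt{W_\ell})^2}{t_\ell}.
$$

We use $1/r\ge8p$, sum over flavours and maximise over $\lambda$. The result is

$$
F_R\ge\frac{\big(\sum_\ell\sqrt{W_\ell}/t_\ell\big)^2}{\sum_\ell1/t_\ell-8P_R}-\sum_\ell\frac{W_\ell}{t_\ell} . \tag{19}
$$

If the left-handed sleptons decouple, eq. (8) gives $P_R\ge m^2/m_*^2$. Table 1 shows the resulting bounds, together with unmixed spectra that saturate eq. (8). The bounds reach 85–95% of the values these spectra attain, so they are close to optimal under conditions 1–3.

| $m$ (GeV) | Bound on $\mathcal A$ | Bound on $\sigma_{\rm eq}$ (cm²) | Example: $\tilde\tau_R,\tilde\mu_R,\tilde e_R$ masses (GeV) | $\mathcal A$ of example |
|---|---|---|---|---|
| 40 | 4.6 | $3.4\times10^{-49}$ | 80, 83.9, ∞ | 5.4 |
| 60 | 5.5 | $5.0\times10^{-49}$ | 80, 97.7, ∞ | 6.1 |
| 80 | 8.5 | $1.2\times10^{-48}$ | 91, 113, 129.2 | 9.0 |
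| 90 | 11.5 | $2.2\times10^{-48}$ | 99, 110, 118.3 | 12.3 |

**Table 1.** The stronger of eqs. (18) and (19) for an arbitrary right-handed slepton mass matrix, at $Q=50$ MeV. The moments are in units of $10^{-7}\ {\rm GeV}^{-2}$. The examples only test the bound and are not claimed to pass collider searches.

We now bound the left-handed contributions by $a$, using an estimate of the Davis–Kahan type [16]. Take $m\le130$ GeV; heavier binos are treated in section 5. Let $G_H=m^2/(M_H^2+m^2)$, write $(x)_+=\max(x,0)$, and define

$$
q={\rm Tr}\,\big[\Pi_L(G-G_H)_+^2\big].
$$

In terms of the slepton mass eigenstates $|i\rangle$, completeness gives

$$
\|U\|^2=\sum_{i<j}(G_i-G_j)^2\,|\langle i|\Pi_L|j\rangle|^2 .
$$

Let $K$ be the block of $\Pi_L$ on the states lighter than $M_H$. Condition 3 says that $0\le K\le1-\rho$. For a light state $i$, the sum of $|\langle i|\Pi_L|j\rangle|^2$ over heavy states $j$ is $(K-K^2)_{ii}\ge\rho K_{ii}$. For these pairs $G_i-G_j\ge G_i-G_H$. Keeping only them and using eq. (5), we find

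$$
q\le\frac{\|U\|^2}\rho=\frac{2\eta}{x_f\rho}\,\frac{m^2}{m_*^2} . \tag{20}
$$

Since $p\le G^2\le2G_H^2+2(G-G_H)_+^2$, we have $P_L\le6G_H^2+2q$. Also $P_\nu\le3G_H^2$. Equation (8) then gives

$$
P_R\ge(1-\eta)\frac{m^2}{m_*^2}-\frac{11}{16}G_H^2-\frac q6\ \ge\ \frac{m^2}{m_*^2}\Big(0.988-\eta-0.0145\,\frac\eta\rho\Big). \tag{21}
$$

To bound $F_L$, choose $r_1$ in eq. (15) at $G=2G_H$, so that $\xi_1=2m^2/(M_H^2-3m^2)$. Then

$$
(\xi-\xi_1)_+=\frac{(G-2G_H)_+}{(1-2G)(1-4G_H)}\le C\,(G-G_H)_+^2,\qquad C=\frac{\max\{1/(2G_H),\ 23.3\}}{1-4G_H}\le52.6 .
$$

For $G\le1/4$ the inequality follows from $4G_H(G-2G_H)\le(G-G_H)^2$. For $1/4\le G\le1/2.21$, where the upper end is set by condition 2, it follows from $G(G-2G_H)\le(G-G_H)^2$ and $G(1-2G)\ge1/23.3$. Equation (15) now gives

$$
F_L\le\xi_1\sum_\ell N_\ell+N_eCq,\qquad N_\ell=\frac{f_\ell(r_1)}{\xi_1}\le2\Big(L_\ell-\ln\xi_1-\frac32\Big), \tag{22}
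$$

where we have used $(2\xi+3)\ln(1+\xi)\ge3\xi$. Since $\xi_1\ge2m^2/M_H^2$ and $Q\ge35$ MeV, the constants $N_e$, $N_\mu$ and $N_\tau$ are at most 36.4, 28.6 and 17.3.

Finally, $m\ge40$ GeV and $Q\le110$ MeV imply $L_\tau\ge6.22$ and $L_\mu\ge11.65$. Equations (17) and (18) therefore hold with $\kappa_\tau=124$ and $\kappa_\mu=253$. We insert eqs. (18) and (20)–(22) into eq. (11), with $eg'^2/(48\pi^2m_*^2)=2.606\times10^{-9}\ {\rm GeV}^{-2}$. In units of ${\rm GeV}^{-2}$,

$$
\mathcal A\ge2.606\times10^{-9}\Big[253\Big(0.988-\eta-0.0145\frac\eta\rho\Big)-78.9-41.7\frac\eta\rho\Big]-3.1\times10^{-8}.
$$

This yields our main result,

$$
\boxed{\ \mathcal A\ \ge\ \Big[\,4.1-\Big(6.6+\frac{1.2}\rho\Big)\frac a{\sigma_{\rm th}}\Big]\times10^{-7}\ {\rm GeV}^{-2}.\ } \tag{23}
$$

For $a=0$ it gives $\sigma_{\rm eq}\gtrsim2.7\times10^{-49}\ {\rm cm}^2$. For comparison, at 40 GeV the LZ limit is $2.2\times10^{-48}\ {\rm cm}^2$ [17], and the projected $3\sigma$ reach of XLZD is $3\times10^{-49}\ {\rm cm}^2$ [18]. This is a comparison of rates, and we claim no exclusion by present data. LHC searches already strongly constrain light selectrons and smuons [4,19]. We have not used them, and imposing them can only raise the minimum.

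The heavy superparticles do generate contact terms that interfere with eq. (9). $Z$ exchange shifts $\mathcal A$ by at most about $g'^2Q_W/(8eZ\mu^2)\simeq0.07/\mu^2$, where $Q_W\simeq75$ is the weak charge of xenon. Squark exchange shifts it by up to about $0.4/M_{\tilde q}^2$. Together these are at most about 15% of the bound for $|\mu|=2$ TeV and $M_{\tilde q}=3$ TeV, and they vanish as the masses grow.

## 5 Lower Bounds for Indirect Dark Matter Detection Experiments

The coefficient $a$ is the cross-section for annihilation into charged lepton pairs in the halo today. So eq. (23) says that mixing can remove the direct signal only by creating an indirect one. A vanishing anapole moment requires

$$
a\ge\frac{4.1\,\sigma_{\rm th}}{6.6+1.2/\rho} . \tag{24}
$$

This is $6.8\times10^{-27}\ {\rm cm^3/s}$ for $\rho=1/5$ and $9.6\times10^{-27}\ {\rm cm^3/s}$ for $\rho=1/2$.

For $\rho\ge1/5$ and $m\le130$ GeV, eq. (23) implies eq. (1). For $m>130$ GeV, condition 2 bounds the left side of eq. (8) by $3(1+\frac1{12}+\frac1{16})/(8\times1.21)<0.356$. This forces $\eta>1/3$, so the second term of eq. (1) exceeds one by itself. Equation (1) therefore holds for every $m\ge40$ GeV.

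The Fermi-LAT dwarf galaxy analysis of [20] excludes $\sigma_{\rm th}$ in the $\tau^+\tau^-$ channel for $m\lesssim100$ GeV. In that channel and mass range, a threefold gain in sensitivity would reach every blind spot with $\rho\ge1/5$.

These effects matter for the benchmarks of [2]. Take the 1+200 spectrum of its Table 1, with $m=78$ GeV, $\tilde e_R$ and $\tilde\mu_R$ at 107 GeV, and staus at 90.8 and 470 GeV. Equations (10), (11) and (13) give $\mathcal A\simeq1.1\times10^{-6}\ {\rm GeV}^{-2}$ and $\sigma_{\rm eq}\simeq2\times10^{-48}\ {\rm cm}^2$.

For the same spectrum, the stau mixing term $m_\tau\mu\tan\beta\simeq1.7\times10^4\ {\rm GeV}^2$ gives $\|U\|\simeq0.032$ and $a\simeq1.3\times10^{-27}\ {\rm cm^3/s}$. The radiative rate from three right-handed sleptons [6] is only $9\times10^{-28}\ {\rm cm^3/s}$ even at its maximum $r=1$. Thus $\tau^+\tau^-$ is the leading annihilation channel for this benchmark.

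Without left-right mixing we have $a=0$, but a minimum gamma-ray line remains. For massless leptons the known cross-section [21] is

$$
\sigma v_{\gamma\gamma}=\frac{\alpha^2g'^4}{64\pi^3m^2}\Big({\rm Tr}\,\big[(\Pi_R+\tfrac14\Pi_L)\,\big({\rm Li}_2(1/r)-{\rm Li}_2(-1/r)\big)\big]\Big)^2 .
$$

The difference of dilogarithms is at least $2/r$, and hence at least $16p$. Equation (21) then gives

$$
\sigma v_{\gamma\gamma}\ge\frac{4\alpha^2g'^4P_R^2}{\pi^3m^2}\ge8\times10^{-30}\Big(\frac m{80\ {\rm GeV}}\Big)^2\ {\rm cm^3/s}, \tag{25}
$$

which is still well below present line limits.

## 6 Extension to the Coannihilation Region

Hamaguchi, Niki and To [4] find that coannihilation with right-handed selectrons, smuons or three degenerate flavours remains viable for $m\simeq130$–$430$ GeV. We now show that the anapole moment has a lower bound there too.

We drop the condition that the sleptons be heavier than $1.1\,m$ and decouple the left-handed states. The right-handed mass matrix is arbitrary, with eigenmasses $M_i=m(1+\Delta_i)$ and splittings large compared with $Q$. For the coannihilation channels we keep the tree-level s-wave terms and neglect the electroweak boson masses. The omitted terms are of relative order $1/x_f$ and $m_Z^2/4m^2$.

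In this limit the photon and $Z$ channels combine into emission of the hypercharge boson $B$. The cross-sections are (see [22] for the general expressions)

$$
\sigma v(\chi\tilde\ell_i\to\ell B)=\frac{g'^4}{16\pi M_i(M_i+m)}\le\frac{g'^4}{32\pi m^2(1+\Delta_i)^{3/2}},
$$

$$
\sigma v(\tilde\ell_i\tilde\ell_j\to\ell\ell)=\frac{(1+\delta_{ij})\,g'^4m^2(M_i+M_j)^2}{8\pi M_iM_j(m^2+M_iM_j)^2}\le\frac{(1+\delta_{ij})\,g'^4}{8\pi M_iM_j},
$$

$$
\sigma v(\tilde\ell_i\tilde\ell_j^*\to BB,\,HH^\dagger)=\delta_{ij}\,\frac{(8+\cos^22\beta)\,g'^4}{64\pi M_i^2}. \tag{26}
$$

The Higgs doublet channel comes from the hypercharge D-term, and here $\tan\beta$ is the ratio of vacuum expectation values.

At $x=m/T$ define $\omega_i=(1+\Delta_i)^{3/2}e^{-x\Delta_i}$, $\omega=\sum_i\omega_i$ and $E=\sum_ie^{-x\Delta_i}$. In the effective cross-section [23], the three channels of eq. (26) have weights $2\omega_i$, $\omega_i\omega_j/2$ and $\omega_i\omega_j/2$. The $\chi\chi$ channel has weight one, and the sum is divided by $(1+\omega)^2$.

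By the Cauchy–Schwarz inequality, $\sum_i(\omega_im/M_i)^2\le(\sum_i\omega_im/M_i)^2\le E\omega$. The coannihilation part of the effective cross-section is thus at most

$$
\frac{g'^4E}{16\pi m^2}\,\frac{1+25\omega/8}{(1+\omega)^2}\le1.15\,\frac{g'^4E}{16\pi m^2}.
$$

The relic condition $x_f\int_{x_f}^\infty\langle\sigma v\rangle_{\rm eff}\,dx/x^2\ge\sigma_{\rm th}$ then implies

$$
\sum_ih_i\ge\frac{m^2}{m_*^2},\qquad h_i=p(r_i)+0.29\,x_fE_2(x_f\Delta_i), \tag{27}
$$

where $E_2(z)=\int_1^\infty e^{-zk}\,dk/k^2$.

We claim that $(r-1)h\le0.11$ for every splitting. With $z=x_f\Delta$, eq. (3) gives

$$
(r-1)h\le\min\Big(\frac\Delta4,\frac1{12}\Big)+0.29\,(2+\Delta)\,zE_2(z).
$$

On the intervals $[0,1]$, $[1,\frac32]$ and $[\frac32,3]$, the function $zE_2(z)$ is at most 0.166, 0.149 and 0.110. The right side is then at most 0.110, 0.106 and 0.101 respectively. For $z\ge3$ the second term decreases and is below 0.020, so the sum is below 0.104. This proves the claim, and eq. (27) becomes

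$$
\sum_i\frac1{M_i^2-m^2}\ge\frac1{D},\qquad D=0.11\,m_*^2\simeq3450\ {\rm GeV}^2 . \tag{28}
$$

We apply eq. (15) with $\xi_1=m^2/D$. Equation (28) ensures that $\sum_i\min(1,\xi_i/\xi_1)\ge1$. Therefore

$$
\mathcal A\ge\frac{eg'^2}{24\pi^2D}\Big[L_\ell-\ln\xi_1-\Big(1+\frac3{2\xi_1}\Big)\ln(1+\xi_1)\Big], \tag{29}
$$

where $\ell$ is the heaviest lepton to which the light sleptons couple. For three degenerate flavours one may instead replace $D$ by $3D$ and sum over $\ell$.

The combination $L_\ell-\ln\xi_1$ is independent of $m$, so the bound decreases slowly with $m$. Table 2 gives its value at $m=450$ GeV, beyond the end of the region found in [4].

| Light right-handed sleptons | Bound on $\mathcal A$ ($10^{-7}\ {\rm GeV}^{-2}$) | Bound on $\sigma_{\rm eq}$ (cm²) |
|---|---|---|
| Three degenerate flavours | 4.2 | $2.9\times10^{-49}$ |
| Selectron and/or smuon, any mixing | 3.8 | $2.4\times10^{-49}$ |
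| Arbitrary, including a stau alone | 1.3 | $2.8\times10^{-50}$ |

**Table 2.** Lower bounds in the coannihilation region for $m\le450$ GeV and $Q\le110$ MeV, without left-right mixing.

## 7 Conclusions

We have replaced the benchmark predictions for the natural bulk region by lower bounds that hold for general slepton soft terms. They rest on two facts. The anapole loop function has a positive spectral density, which ties it to the annihilation rate at freeze-out. The mixing that can cancel the anapole moment is bounded by the annihilation rate today.

Together these give eq. (1). Its direct detection end lies near the projected reach of XLZD. Its indirect detection end is about a third of the thermal cross-section. Neither requires a light higgsino or a boost factor. A similar bound on the anapole moment holds in the surviving selectron, smuon and flavour-universal coannihilation regions, with a weaker one for a stau alone.

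Our bounds do not cover light sneutrinos, light purely left-handed sleptons, or coannihilation with sizeable left-right mixing.
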